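\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\def\X{{\mathcal{X}}}
\def\L{{\mathcal{L}}}
\def\F{{\mathcal{F}}}
\def\U{{\mathcal{U}}}
\def\d{{\rm{d}}}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Recurrent solutions for monotone SPDEs]
{Recurrent solutions for monotone SPDEs without strict monotonicity or compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study stochastic partial differential equations in the variational framework whose coefficients are monotone, with no rate of contraction, and recurrent in time. First, we prove continuous dependence on the coefficients without a Lipschitz condition on the noise. Next, we show that one solution bounded in $L^p$ on a half-line, for some $p\in(1,2]$, is enough to produce a solution on the whole line which is stationary, periodic, almost periodic, almost automorphic or Poisson stable whenever the coefficients are. No compactness is assumed, and the result fails if the monotonicity constant is any positive number. We then obtain uniqueness from a purely qualitative strictness condition, and global stability if in addition the Gelfand triple is compact. The results are applied to reaction diffusion equations with gradient noise and to porous media, fast diffusion and Stefan equations.
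\end{abstract}

\maketitle

\section{Introduction}

When the law of evolution of a system repeats itself in time, exactly or approximately, one expects some motion of the system to repeat itself in the same way. The weakest hypothesis under which one can hope for a bounded motion of this kind is that some motion stays bounded in the future. We show that this hypothesis suffices for stochastic partial differential equations (SPDEs) with monotone coefficients.

For linear periodic ordinary differential equations such a statement is due to Massera \cite{Mas}. Browder \cite{Bro} obtained periodic solutions of monotone equations in Hilbert space as fixed points of the nonexpansive period map. In the almost periodic case there is no period map, and Johnson \cite{Joh} constructed a scalar linear equation having bounded solutions but no almost periodic one. For nonexpansive systems with a precompact trajectory, positive results can be found in Levitan and Zhikov \cite{LZ}, Ishii \cite{Ish} and Cheban \cite{Che}. For cocycles of affine isometries of a Hilbert space over a compact minimal system, Coronel, Navas and Ponce \cite{CNP} proved that a bounded orbit already yields a continuous invariant section; see also Renault \cite{Ren}.

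For stochastic equations, Liu and Wang \cite{LW} developed Favard's separation method in finite dimensions. Semilinear equations with an exponentially stable linear part were treated by Da Prato and Tudor \cite{DT}, Cheban and Liu \cite{ChL} and Raynaud de Fitte \cite{RdF}, among others. The variational approach was brought to the subject by Cheng and Liu \cite{CL1}. They considered
\begin{equation}\label{maineq}
 \d X(t)=A(t,X(t))\d t+B(t,X(t))\d W(t)
\end{equation}
on a Gelfand triple $V\subset H\subset V^*$, under coercivity and growth conditions and the inequality
\begin{equation}\label{monc}
2\langle A(t,u)-A(t,v),u-v\rangle+\|B(t,u)-B(t,v)\|^2_{L_2(U,H)}\le c\|u-v\|_H^2 .
\end{equation}
Their main theorems say that almost periodic or almost automorphic coefficients give a solution with the same property in distribution, under three further assumptions:
\begin{itemize}
\item $c<0$ or, for additive noise, the right-hand side of \eqref{monc} can be replaced by $-\lambda\|u-v\|_H^\gamma$ with $\lambda>0$, $\gamma>2$;
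\item the equation is also dissipative in a space compactly embedded in $H$ (condition (H5) there);
\item $B$ is Lipschitz continuous for the norm of $H$ (condition (HL) there).
\end{itemize}
The same authors extended this to general Poisson stable coefficients in \cite{CL2}, and Lu, Yang and Li \cite{LYL} to equations with delay. In all three papers the solution is a pullback limit, which converges thanks to a rate of contraction, and its recurrence is deduced from tightness. For autonomous equations with weaker dissipation, invariant measures have been obtained with the help of compact embeddings; see Liu and T\"olle \cite{LT} and Gess and T\"olle \cite{GT}.

This leaves the question of what monotonicity alone can give. We prove that none of the three assumptions is needed. Suppose that \eqref{monc} holds with $c=0$, that the coefficients are Poisson stable, and let $1<p\le2$. Our main result, Theorem \ref{main}, states that
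\begin{quote}\em
equation \eqref{maineq} has an $L^p$-bounded solution on $\R$ with the recurrence of its coefficients if and only if it has an $L^p$-bounded solution on some half-line $[s,\infty)$.
\end{quote}
The solution is a functional of the past of $W$. It is recurrent in $L^p$ up to the Wiener shift, which implies recurrence in distribution on path space. The boundedness hypothesis holds automatically if the coercivity inequality has no positive quadratic term, if one of its exponents exceeds $2$, or under the first assumption above (Corollary \ref{cor}). The value $c=0$ is the exact threshold, since the conclusion fails for every $c>0$ (Proposition \ref{sharp}). If \eqref{monc} with $c=0$ is merely strict for $u\ne v$, the recurrent solution is unique in the sense of Theorem \ref{stab}, and it attracts all solutions when $V\subset H$ is compact. Under these weak hypotheses we give no rate of attraction.

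The proof regards \eqref{maineq}, composed with the Wiener shift, as a deterministic nonexpansive cocycle on $L^p(\Omega;H)$. This use of the shift comes from the theory of random periodic and $\theta$-almost periodic solutions \cite{ZZ,FZZ,RdF}. Orbits of the cocycle need not be precompact even when $H=\R$, and its maps are not isometries, so the deterministic results quoted above do not apply. We therefore prove an invariant section theorem for nonexpansive cocycles, with no compactness in the base or in the fibre (Theorem \ref{section}). Taking centres of an orbit fibre by fibre is an idea found in \cite{CNP}. We use a version of Edelstein's asymptotic centre \cite{Ede} which is localized near each point of the base.

Section 2 fixes the notions of recurrence and the variational setting. Continuous dependence and moment bounds are proved in Section 3, and the main theorem in Section 4. Section 5 examines what happens on either side of $c=0$. Uniqueness and stability are the subject of Section 6, and Section 7 contains the applications.

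\section{Preliminaries}

\subsection{Variational approach}

Let $H$ and $U$ be separable Hilbert spaces. We write $|\cdot|$ for the norm of $H$ and $\|\cdot\|_2$ for that of the space $L_2(U,H)$ of Hilbert--Schmidt operators. Let $V_1,V_2$ be separable reflexive Banach spaces embedded continuously and densely in $H$, such that $V:=V_1\cap V_2$, with the sum norm, is dense in both. All pairings are denoted by $\langle\cdot,\cdot\rangle$. Fix $\alpha_1,\alpha_2\in(1,\infty)$ and put
\[
N(v):=\|v\|_{V_1}^{\alpha_1}+\|v\|_{V_2}^{\alpha_2}\quad(v\in V),\qquad N:=\infty\ \text{ on }H\setminus V.
\]
The coefficients of \eqref{maineq} are collected in a map
\[
F=(A_1,A_2,B):\R\times V\to\mathcal Y:=V_1^*\times V_2^*\times L_2(U,H),
\]
and $A:=A_1+A_2$. Set
\begin{align*}
D_F(t,u,v)&:=-2\langle A(t,u)-A(t,v),u-v\rangle-\|B(t,u)-B(t,v)\|_2^2,\\
L_F(t,v)&:=2\langle A(t,v),v\rangle+\|B(t,v)\|_2^2 .
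\end{align*}
Our standing conditions are the following, where $c_1\in\R$ and $c_2,c_3,M_0>0$ are constants, and $t\in\R$, $u,v\in V$ are arbitrary.
\begin{enumerate}
\item[(H1)] (Continuity) $F(t,\cdot)$ is continuous from $V$ to $\mathcal Y$ with its weak topology. $F(\cdot,v)$ is norm continuous, uniformly for $v$ in compact subsets of $V$.
\item[(H2$_0$)] (Monotonicity) $D_F(t,u,v)\ge0$.
\item[(H3)] (Coercivity) $L_F(t,v)\le c_1|v|^2-c_2N(v)+M_0$.
\item[(H4)] (Boundedness) $\|A_i(t,v)\|_{V_i^*}\le c_3\|v\|_{V_i}^{\alpha_i-1}+M_0$ for $i=1,2$.
\end{enumerate}
Condition (H1) holds if $F$ is jointly continuous, which is part of the definition of recurrent coefficients in \cite{CL1}. By (H3) we have $\|B(t,0)\|_2^2\le M_0$, so (H2$_0$) and (H4) give
\begin{equation}\label{estB}
\|B(t,v)\|_2^2\le C(1+N(v)).
\end{equation}

Let $\mathfrak F$ be the set of all maps satisfying these four conditions with the given constants. We equip it with the pseudometrics
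\[
d_{T,Q}(F,G):=\sup_{|t|\le T,\ v\in Q}\|F(t,v)-G(t,v)\|_{\mathcal Y},\qquad T>0,\ Q\subset V\text{ compact}.
\]
The four conditions pass to limits, so $\mathfrak F$ is a complete uniform space. With $F^\tau(t,v):=F(t+\tau,v)$, the map $(\tau,F)\mapsto F^\tau$ is a continuous flow on $\mathfrak F$.

We realize the two-sided cylindrical Wiener process $W$ on its canonical space $(\Omega,\F,P)$, with the measure preserving shifts $\theta_\tau\omega=\omega(\tau+\cdot)-\omega(\tau)$. The $\sigma$-field $\F_t$ is generated by the null sets and the increments of $W$ up to time $t$. We abbreviate $L^p(\F_t):=L^p(\Omega,\F_t,P;H)$.

\begin{definition}\rm
A {\em solution} of \eqref{maineq} on an interval $I$ is a continuous adapted $H$-valued process $X$ such that, for all $s\le t$ in $I$, almost surely $\int_s^tN(X(r))\d r<\infty$ and
\[
X(t)=X(s)+\int_s^tA(r,X(r))\d r+\int_s^tB(r,X(r))\d W(r)\quad\text{in }V^*.
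\]
It is {\em $L^p$-bounded} if $\sup_{t\in I}E|X(t)|^p<\infty$.
\end{definition}

We use two standard facts. First, for $G\in\mathfrak F$ and $\zeta\in L^2(\F_s)$, the equation with coefficients $G$ has a unique solution $X=X_G(\cdot,s,\zeta)$ on $[s,\infty)$ with $X(s)=\zeta$, and
\begin{equation}\label{energy}
E\sup_{s\le t\le s+T}|X(t)|^2+E\int_s^{s+T}N(X(t))\d t\le C_T(1+E|\zeta|^2),
\end{equation}
with $C_T$ independent of $G$, $s$ and $\zeta$. See \cite{KR,PR} for $V_1=V_2$ and \cite{Zha} in general. Second, It\^o's formula for $|\cdot|^2$ applies to solutions and to their differences; see \cite[Theorem 4.2.5]{PR} and \cite{GS}. For $x\in H$, the process $X_G(\cdot,s,x)$ depends only on the increments of $W$ after time $s$. Uniqueness also gives, almost surely for $s\le r\le t$,
\begin{equation}\label{shift}
\begin{aligned}
X_G(t,r,X_G(r,s,\zeta))&=X_G(t,s,\zeta),\\
X_{G^\tau}(t,s,\zeta)\circ\theta_\tau&=X_G(t+\tau,s+\tau,\zeta\circ\theta_\tau).
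\end{aligned}
\end{equation}

\subsection{Recurrent functions}

Let $\varphi$ belong either to $\mathfrak F$ or to $C(\R,\X)$, where $\X$ is a metric space and $C(\R,\X)$ carries the topology of locally uniform convergence. The {\em hull} $\mathcal H(\varphi)$ is the closure of the set of translates $\varphi^\tau$. For $\varphi\in\mathfrak F$ put
\[
\mathcal T(\varphi,\eps,Q):=\Big\{\tau:\sup_{t\in\R,\,v\in Q}\|\varphi(t+\tau,v)-\varphi(t,v)\|_{\mathcal Y}<\eps\Big\}.
\]
For $\varphi\in C(\R,\X)$ the set $\mathcal T(\varphi,\eps)$ is defined likewise, and $Q$ is to be ignored below.

\begin{definition}\label{rec}\rm
The function $\varphi$ is
\begin{enumerate}
\item {\em $T$-periodic} if $\varphi^T=\varphi$, where $T\neq0$, and {\em stationary} if this holds for all $T$;
\item {\em quasi-periodic} with rationally independent frequencies $\nu\in\R^k$ if $\varphi^\tau=\Psi(\tau\nu)$ for a continuous map $\Psi$ from the $k$-torus to $\mathcal H(\varphi)$;
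\item {\em almost periodic} if $\mathcal T(\varphi,\eps,Q)$ is relatively dense for all $\eps>0$ and all compact $Q\subset V$;
\item {\em almost automorphic} if every real sequence has a subsequence $\{t_n\}$ such that $\varphi^{t_n}\to\psi$ and $\psi^{-t_n}\to\varphi$ for some $\psi$;
\item {\em Levitan almost periodic} if there is an almost periodic function $\psi$, with values in a metric space, such that each neighbourhood of $\varphi$ contains $\{\varphi^\tau:\tau\in\mathcal T(\psi,\delta)\}$ for some $\delta>0$;
\item {\em almost recurrent} if $\{\tau:\varphi^\tau\in\U\}$ is relatively dense for each neighbourhood $\U$ of $\varphi$, and {\em Birkhoff recurrent} if moreover $\mathcal H(\varphi)$ is compact;
\item {\em Poisson stable} if $\{\tau:\varphi^\tau\in\U\}$ is unbounded above and below for each neighbourhood $\U$ of $\varphi$.
\end{enumerate}
\end{definition}

For a Poisson stable $F\in\mathfrak F$ we define
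\[
\Sigma(F):=\Big\{G\in\mathcal H(F):\ F\in\bigcap_{T\ge0}\overline{\{G^{-t}:t\ge T\}}\Big\}.
\]
Limit sets are closed, invariant, and constant along orbits. Hence $\Sigma(F)$ is invariant and contains $F$, every negative half-orbit in $\Sigma(F)$ is dense in $\Sigma(F)$, and so is $\{F^t:t\ge T\}$ for every $T$. The next lemma is a form of Shcherbakov's comparability principle (see \cite{ChL,CL2}). We give the proof because $\mathfrak F$ need not be metrizable.

\begin{lemma}\label{inherit}
Suppose that $F\in\mathfrak F$ has one of the properties in Definition \ref{rec}. Then $F$ is Poisson stable, and $\Sigma(F)=\mathcal H(F)$ in cases {\rm(1)--(6)}. If $h:\Sigma(F)\to\X$ is continuous, then $\varphi(t):=h(F^t)$ has the same property as $F$.
\end{lemma}

\begin{proof}
Properties (1), (2), (3) and (5) clearly imply almost recurrence. So does (4). Otherwise there are an open neighbourhood $\U$ of $F$ and numbers $t_n$ with $F^{t_n+s}\notin\U$ for $|s|\le n$. Any limit $G$ of a subsequence of $F^{t_n}$ then has its whole orbit outside $\U$, contrary to (4).

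Let $F$ be almost recurrent; it is then Poisson stable. Let $\U$ be a closed neighbourhood of $F$, and choose $l$ such that every interval of length $l$ contains a $\tau$ with $F^\tau\in\U$. If a net $F^{t_j}$ converges to $G$ and $I$ is a compact interval of length $l$, pick $s_j\in I$ with $F^{t_j+s_j}\in\U$. A cluster point $s\in I$ of the $s_j$ satisfies $G^s\in\U$. Thus $\Sigma(F)=\mathcal H(F)$.

The map sending $G$ to the function $t\mapsto h(G^t)$ is continuous from $\Sigma(F)$ to $C(\R,\X)$ and commutes with translations. This transfers every property except (3) directly. In case (3), given $\eps$ and $Q$, there is $l$ such that each real number is of the form $s+\tau$ with $s\in[0,l]$ and $\tau\in\mathcal T(F,\eps,Q)$. Since $\{F^s:0\le s\le l\}$ is compact, $\mathcal H(F)$ is totally bounded, hence compact. So $h$ is uniformly continuous, and each set $\mathcal T(\varphi,\eps)$ contains some $\mathcal T(F,\delta,Q)$.
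\end{proof}

\subsection{Recurrence of stochastic processes}

Let $1<p\le2$. We denote by $\mathcal S^p$ the metrizable space of continuous $H$-valued processes on $\R$ for which the seminorms
\[
\|X\|_{p,I}:=\sup_{t\in I}\big(E|X(t)|^p\big)^{1/p}+E\sup_{t\in I}|X(t)|,\qquad I\text{ a compact interval},
\]
are finite. Put $(\Theta_\tau X)(t):=X(t+\tau)\circ\theta_{-\tau}$, and write $\L(\cdot)$ for the law.

\begin{definition}\rm
A process $X\in\mathcal S^p$ has one of the properties in Definition \ref{rec} {\em in the $\theta$-sense} if $\tau\mapsto\Theta_\tau X$ belongs to $C(\R,\mathcal S^p)$ and has that property. It has the property {\em in distribution} if $\tau\mapsto\L(X(\tau+\cdot))$ has it, as a function into the probability measures on $C(\R,H)$ with the bounded Lipschitz metric.
\end{definition}

The first notion is a path space version of those in \cite{ZZ,RdF}, and the second is the one used in \cite{CL1}. The first implies the second, because $\L(\Theta_\tau X)=\L(X(\tau+\cdot))$ and $X\mapsto\L(X)$ is uniformly continuous on $\mathcal S^p$.

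\section{Continuous dependence and bounded solutions}

\begin{lemma}\label{contr}
Let $X,Y$ be solutions on $[s,\infty)$ with the same coefficients $G\in\mathfrak F$, and let $Z:=|X-Y|^2$. Then $Z(t)$ has a finite limit almost surely as $t\to\infty$, and for $t\ge s$
\begin{gather}
E\Big[Z(t)+\int_s^tD_G(r,X(r),Y(r))\d r\,\Big|\,\F_s\Big]\le Z(s),\label{super}\\
E|X(t)-Y(t)|^p\le E|X(s)-Y(s)|^p,\qquad 0<p\le2,\label{nonexp}\\
E\sup_{t\ge s}|X(t)-Y(t)|^p\le\frac2{2-p}E|X(s)-Y(s)|^p,\qquad 0<p<2.\label{maxi}
\end{gather}
Moreover, $X=Y$ almost surely on $\{X(s)=Y(s)\}$.
\end{lemma}

\begin{proof}
By It\^o's formula, the nonnegative process $Z(t)+\int_s^tD_G\,\d r$ equals $Z(s)$ plus a continuous local martingale. Fatou's lemma gives \eqref{super}, and the last assertion follows. Conditional Jensen's inequality gives \eqref{nonexp}. On each event $\{Z(s)\le n\}$ the process $Z$ is a nonnegative supermartingale. It therefore converges, and
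\[
P\Big(\sup_{t\ge s}Z(t)>\lambda\,\Big|\,\F_s\Big)\le\min\{1,Z(s)/\lambda\}.
\]
Integrating this against $\frac p2\lambda^{p/2-1}\d\lambda$ yields \eqref{maxi}.
\end{proof}

By the last assertion, the solutions starting from $\zeta1_{\{|\zeta|\le n\}}$ can be patched together. Thus $X_G(\cdot,s,\zeta)$ exists and is unique for every $\F_s$-measurable $\zeta$, and \eqref{shift} remains valid.

The next theorem plays the role of \cite[Theorem 3.1]{CL1}. Its seminorm is slightly weaker than the one there, and no Lipschitz condition on $B$ is required.

\begin{theorem}\label{cont}
Let $1<p\le2$ and $I=[s,s+T]$. The map $(G,\zeta)\mapsto X_G(\cdot,s,\zeta)$ is continuous on $\mathfrak F\times L^p(\F_s)$ for the seminorm $\|\cdot\|_{p,I}$, and it is $3$-Lipschitz in $\zeta$.
\end{theorem}

\begin{proof}
The Lipschitz bound follows from \eqref{nonexp} and from \eqref{maxi} with exponent $1$. It is uniform in $G$, so it suffices to prove continuity in $G$ for a fixed bounded $\zeta$.

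Let $X$ and $X'$ start from $\zeta$, with coefficients $G=(A_1,A_2,B)$ and $G'=(A_1',A_2',B')$. We omit the time variable. The drift of $Z:=|X'-X|^2$ is $-D_{G'}(X',X)+R$, where
\begin{align*}
R:={}&2\sum_{i=1,2}\langle A_i'(X)-A_i(X),X'-X\rangle+\|B'(X)-B(X)\|_2^2\\
&+2\langle B'(X')-B'(X),B'(X)-B(X)\rangle .
\end{align*}
Put $\delta:=E\int_I|R|\d t$. By (H2$_0$), localization and Fatou's lemma, $EZ(\tau)\le\delta$ for every stopping time $\tau$ with values in $I$. Hence $P(\sup_IZ\ge\lambda)\le\delta/\lambda$, and $\|X'-X\|_{p,I}\le3\sqrt\delta$.

By \eqref{estB} and \eqref{energy}, the quantities $E\int_I\|X'-X\|_{V_i}^{\alpha_i}\d t$ and $E\int_I\|B'(X')-B'(X)\|_2^2\d t$ are bounded uniformly in $G'$. In view of H\"older's inequality, it remains to show that
\begin{equation}\label{err}
E\int_I\Big(\sum_{i=1,2}\|A_i'(X)-A_i(X)\|_{V_i^*}^{\frac{\alpha_i}{\alpha_i-1}}+\|B'(X)-B(X)\|_2^2\Big)\d t\to0
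\end{equation}
as $G'\to G$. The integrand is at most $C(1+N(X))$, by (H4) and \eqref{estB}. The finite Borel measure $O\mapsto E\int_I(1+N(X))1_O(X)\d t$ on the Polish space $V$ is tight. So for $\eps>0$ there is a compact $Q\subset V$ such that $\{X\notin Q\}$ contributes at most $\eps$ to \eqref{err}, whatever $G'$ is. On $\{X\in Q\}$ the integrand tends to zero uniformly. This proves \eqref{err}.
\end{proof}

We next give conditions under which bounded solutions exist. They are assumed only where this is stated.
\begin{enumerate}
\item[(HD)] (Dissipativity) There are $\kappa,M>0$ and $\alpha\in(1,2]$ such that $L_F(t,v)\le M-\kappa|v|^\alpha$ for all $t,v$.
\item[(HS)] (Strong monotonicity) There are $\lambda>0$ and $\gamma\ge2$ such that $D_F(t,u,v)\ge\lambda|u-v|^\gamma$ for all $t,u,v$.
\end{enumerate}
Condition (HS) contains both conditions (H2$'$) and (H2$''$) of \cite{CL1}.

\begin{lemma}\label{HD}
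Let $F\in\mathfrak F$. If $c_1\le0$, then {\rm(HD)} holds with $\alpha=\min\{2,\max\{\alpha_1,\alpha_2\}\}$. If $\max\{\alpha_1,\alpha_2\}>2$ or {\rm(HS)} holds, then {\rm(HD)} holds with $\alpha=2$.
\end{lemma}

\begin{proof}
Except for the case (HS), this follows from (H3) and $|v|\le C\|v\|_{V_i}$. Under (HS) we argue as in \cite[Lemma 3.3]{CL1}. We have $D_F(t,v,0)\ge\lambda|v|^2-\lambda$, so \eqref{estB} and Young's inequality give, for any $\eps>0$,
\begin{align*}
L_F(t,v)&\le-D_F(t,v,0)+2\langle A(t,0),v\rangle+2\langle B(t,v),B(t,0)\rangle\\
&\le-\lambda|v|^2+\eps c_2N(v)+C_\eps .
\end{align*}
Now add $\eps$ times (H3), and choose $\eps$ with $\eps c_1<\lambda$.
\end{proof}

\begin{prop}\label{bound}
Let $F\in\mathfrak F$ satisfy {\rm(HD)}, and let $1<p<\alpha$ or $p=\alpha=2$. Then $E|X_F(t,s,0)|^p\le C$ for all $t\ge s$, where $C$ depends only on $p,\alpha,\kappa$ and $M$.
\end{prop}

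\begin{proof}
If $\alpha=2$, It\^o's formula shows that every solution satisfies
\begin{equation}\label{diss}
E\big[|X(t)|^2\,\big|\,\F_s\big]\le{\rm e}^{-\kappa(t-s)}|X(s)|^2+M/\kappa,
\end{equation}
and the claim follows.

Let $\beta:=\alpha/2<1$ and $X:=X_F(\cdot,s,0)$. Fix $t>s$ and $R>0$. Let $\rho$ be the solution on $[s,t]$ of $\rho'=-\kappa\rho^\beta$ with $\rho(t)=R^2$. By (HD), the drift of $Y:=|X|^2/\rho$ is at most
\[
M/\rho+\kappa\rho^{\beta-1}(Y-Y^\beta),
\]
which does not exceed $M/\rho$ when $Y\le1$. The function $h(y):=1-(1-y)_+^3$ is concave and of class $C^2$, with $0\le h'\le3$ on $[0,1]$ and $h'=0$ on $[1,\infty)$. It\^o's formula for $h(Y)$ therefore gives
\[
P(|X(t)|\ge R)\le Eh(Y(t))\le3M\int_s^t\frac{\d r}{\rho(r)}\le\frac{3M}{\kappa}\int_{R^2}^\infty\frac{\d y}{y^{1+\beta}}=\frac{6M}{\kappa\alpha}R^{-\alpha}.
\]
This bounds the moments of order $p<\alpha$.
\end{proof}

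\section{Recurrent solutions}

\subsection{Invariant sections of nonexpansive cocycles}

The following theorem is deterministic.

\begin{theorem}\label{section}
Let $\R$ act by homeomorphisms $\sigma\mapsto\sigma^t$ on a topological space $\Sigma$, and let $\sigma_0\in\Sigma$. Assume that $\{\sigma_0^t:t\ge T\}$ is dense for every $T$, and that $\{\sigma^{-t}:t\ge0\}$ is dense for every $\sigma\in\Sigma$. Let $\mathcal E$ be a uniformly convex Banach space. Let $\Phi(t,\sigma):\mathcal E\to\mathcal E$, for $t\ge0$ and $\sigma\in\Sigma$, be $1$-Lipschitz maps such that
\[
\Phi(t+s,\sigma)=\Phi(t,\sigma^s)\circ\Phi(s,\sigma)
\]
and $\sigma\mapsto\Phi(t,\sigma)y$ is continuous for all $t,y$. If $x(t):=\Phi(t,\sigma_0)x_0$ is bounded on $[0,\infty)$ for some $x_0$, then there is a bounded continuous map $\xi:\Sigma\to\mathcal E$ such that
\[
\Phi(t,\sigma)\xi(\sigma)=\xi(\sigma^t)\qquad\text{for all }t\ge0,\ \sigma\in\Sigma .
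\]
\end{theorem}

\begin{proof}
For $\sigma\in\Sigma$ and $y\in\mathcal E$ define
\[
R(\sigma,y):=\inf_{\U,T}\ \sup\{\|x(t)-y\|:t\ge T,\ \sigma_0^t\in\U\},\qquad \varrho(\sigma):=\inf_{y\in\mathcal E}R(\sigma,y),
\]
where $\U$ runs over the open neighbourhoods of $\sigma$ and $T\ge0$. The suprema are finite and are taken over nonempty sets. The function $R$ is $1$-Lipschitz in $y$. It is upper semicontinuous in $\sigma$, since an open set is a neighbourhood of each of its points. Hence $\varrho$ is upper semicontinuous as well.

{\em Step 1: for all $s\ge0$,}
\begin{equation}\label{Rmon}
R(\sigma^s,\Phi(s,\sigma)y)\le R(\sigma,y).
\end{equation}
Given $\eps>0$, choose $\U$ and $T$ for which the supremum above is less than $R(\sigma,y)+\eps$. Shrink $\U$ so that $\|\Phi(s,\sigma')y-\Phi(s,\sigma)y\|<\eps$ for $\sigma'\in\U$. The translate $\U^s$ is an open neighbourhood of $\sigma^s$. If $t\ge T+s$ and $\sigma_0^t\in\U^s$, then $\sigma':=\sigma_0^{t-s}\in\U$ and $x(t)=\Phi(s,\sigma')x(t-s)$. Therefore
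\[
\|x(t)-\Phi(s,\sigma)y\|\le\|x(t-s)-y\|+\eps\le R(\sigma,y)+2\eps,
\]
which proves \eqref{Rmon}.

{\em Step 2: $\varrho$ is constant.} For $b>\inf\varrho$, the set $\{\varrho<b\}$ is open and nonempty. Given $\sigma$, this set contains $\sigma^{-s}$ for some $s\ge0$. By \eqref{Rmon}, $\varrho(\sigma)\le\varrho(\sigma^{-s})<b$. From now on $\varrho$ denotes the constant value.

{\em Step 3: for each $\eps\in(0,1)$ there is $\delta>0$ such that, for all $\sigma,y,z$,}
\begin{equation}\label{small}
R(\sigma,y)<\varrho+\delta\ \text{ and }\ R(\sigma,z)<\varrho+\delta\quad\Longrightarrow\quad\|y-z\|\le\eps .
\end{equation}
Under the hypothesis of \eqref{small} there are $\U$ and $T$ such that both $\|x(t)-y\|$ and $\|x(t)-z\|$ are less than $\varrho+\delta$ whenever $t\ge T$ and $\sigma_0^t\in\U$. If $\varrho=0$, it suffices to take $\delta=\eps/2$. If $\varrho>0$, let $\eta>0$ be the modulus of convexity of $\mathcal E$ at $\eps/(\varrho+1)$, and take $\delta\le1$ with $(\varrho+\delta)(1-\eta)<\varrho$. Then $\|y-z\|>\eps$ would give
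\[
R\Big(\sigma,\frac{y+z}2\Big)\le(\varrho+\delta)(1-\eta)<\varrho,
\]
which is impossible.

{\em Step 4: the section.} By \eqref{small}, minimizing sequences of $R(\sigma,\cdot)$ are Cauchy, and there is exactly one point $\xi(\sigma)$ with $R(\sigma,\xi(\sigma))=\varrho$. Since $\varrho\le R(\sigma,0)\le\sup_t\|x(t)\|$, we have $\|\xi(\sigma)\|\le2\sup_t\|x(t)\|$. By \eqref{Rmon} and Step 2, the point $\Phi(s,\sigma)\xi(\sigma)$ minimizes $R(\sigma^s,\cdot)$, so it equals $\xi(\sigma^s)$.

Finally, fix $\sigma$ and $\eps$, and let $\delta$ be as in Step 3. By upper semicontinuity, $R(\sigma',\xi(\sigma))<\varrho+\delta$ for all $\sigma'$ near $\sigma$. Since also $R(\sigma',\xi(\sigma'))=\varrho$, \eqref{small} gives $\|\xi(\sigma')-\xi(\sigma)\|\le\eps$. Thus $\xi$ is continuous.
\end{proof}

\subsection{Periodic, almost periodic, almost automorphic and Poisson stable solutions}

We can now prove the main result.

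\begin{theorem}\label{main}
Consider equation \eqref{maineq}. Suppose that $F$ satisfies {\rm(H1)}, {\rm(H2$_0$)}, {\rm(H3)} and {\rm(H4)} and is Poisson stable. For $1<p\le2$ the following statements are equivalent.
\begin{enumerate}
\item[(a)] There is an $L^p$-bounded solution on some half-line $[s,\infty)$.
\item[(b)] There is a continuous map $G\mapsto\widehat X_G$ from $\Sigma(F)$ to $\mathcal S^p$ such that $\widehat X_G$ is a solution on $\R$ with coefficients $G$,
\[
\sup_{G,t}E|\widehat X_G(t)|^p<\infty,\qquad\text{and}\qquad\Theta_\tau\widehat X_G=\widehat X_{G^\tau}\quad\text{for all }\tau\in\R.
\]
\item[(c)] There is an $L^p$-bounded solution on $\R$ which has, in the $\theta$-sense and in distribution, every property in Definition \ref{rec} that $F$ has.
\end{enumerate}
In {\rm(c)} one can take the solution $\widehat X_F$ from {\rm(b)}.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). The space $\mathcal E:=L^p(\F_0)$ is uniformly convex, since $H$ is a Hilbert space and $1<p<\infty$. For $G\in\Sigma(F)$ and $t\ge0$ put
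\[
\Phi(t,G)\zeta:=X_G(t,0,\zeta)\circ\theta_{-t}.
\]
Composition with $\theta_{-t}$ is an isometry from $L^p(\F_t)$ onto $\mathcal E$. So $\Phi(t,G)$ maps $\mathcal E$ into itself, is $1$-Lipschitz by \eqref{nonexp}, and $\Phi(t,G)\zeta$ is continuous in $G$ by Theorem \ref{cont}. By \eqref{shift},
\begin{align*}
\Phi(t,G^s)\Phi(s,G)\zeta&=X_{G^s}\big(t,0,X_G(s,0,\zeta)\circ\theta_{-s}\big)\circ\theta_{-t}\\
&=X_G\big(t+s,s,X_G(s,0,\zeta)\big)\circ\theta_{-t-s}=\Phi(t+s,G)\zeta .
\end{align*}
Comparing $X_F(\cdot,0,0)$ with the solution in (a) by means of \eqref{nonexp} and \eqref{energy}, we see that $\Phi(t,F)0$ is bounded for $t\ge0$. Theorem \ref{section}, with $\Sigma=\Sigma(F)$ and $\sigma_0=F$, now provides a bounded continuous invariant section $\xi$.

For $s\le t$, \eqref{shift} and the invariance of $\xi$ give
\[
X_G\big(t,s,\xi(G^s)\circ\theta_s\big)=\big[\Phi(t-s,G^s)\xi(G^s)\big]\circ\theta_t=\xi(G^t)\circ\theta_t .
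\]
Hence the solutions $X_G(\cdot,-k,\xi(G^{-k})\circ\theta_{-k})$, $k=1,2,\dots$, are restrictions of a single solution $\widehat X_G$ on $\R$, and
\[
\widehat X_G(t)=\xi(G^t)\circ\theta_t\quad\text{almost surely, for each }t\in\R.
\]
This formula yields the moment bound and the identity $\Theta_\tau\widehat X_G=\widehat X_{G^\tau}$. Continuity in $G$ follows from that of $\xi$ and from Theorem \ref{cont} on the intervals $[-k,k]$.

(b)$\Rightarrow$(c). Apply Lemma \ref{inherit} to $h(G)=\widehat X_G$ and to $h(G)=\L(\widehat X_G)$.

The implication (c)$\Rightarrow$(a) is trivial.
\end{proof}

Together with Lemma \ref{HD} and Proposition \ref{bound}, this gives a criterion in terms of the coefficients alone.

\begin{coro}\label{cor}
Suppose that $F$ satisfies {\rm(H1)}, {\rm(H2$_0$)}, {\rm(H3)}, {\rm(H4)} and {\rm(HD)}. The last condition is automatic if $c_1\le0$, if $\max\{\alpha_1,\alpha_2\}>2$, or if {\rm(HS)} holds. Let $1<p<\alpha$ or $p=\alpha=2$. If $F$ is stationary (respectively $T$-periodic, quasi-periodic, almost periodic, almost automorphic, Levitan almost periodic, almost recurrent, Birkhoff recurrent, Poisson stable), then \eqref{maineq} has an $L^p$-bounded solution on $\R$ with the same property, in the $\theta$-sense and in distribution.
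\end{coro}

\begin{remark}\rm
\begin{enumerate}
\item If $F$ does not depend on $t$, then $\L(\widehat X_F(0))$ is an invariant measure. It is obtained without a compact embedding and without a contraction.
\item The recurrent solution need not be unique, as $F=0$ shows. Other bounded solutions need not share its recurrence: Haraux \cite{Har} gave an almost periodic linear equation in $\R^2$, acting by rotations, whose only almost periodic solution is $0$.
\end{enumerate}
\end{remark}

\section{The role of the monotonicity constant}

\subsection{Strongly monotone coefficients}

Under (HS) the bounded solution is the pullback limit constructed in \cite{CL1,CL2}, and Theorem \ref{cont} gives its continuity on the whole hull.

\begin{prop}\label{strong}
Let $F\in\mathfrak F$ satisfy {\rm(HS)}. For each $G\in\mathcal H(F)$ there is exactly one $L^2$-bounded solution $\widehat X_G$ on $\R$. The map $G\mapsto\widehat X_G\in\mathcal S^2$ is continuous, and $\Theta_\tau\widehat X_G=\widehat X_{G^\tau}$.
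\end{prop}

\begin{proof}
Condition (HS) passes to the hull. For two square integrable solutions, $y(t):=E|X(t)-Y(t)|^2$ is nonincreasing. So \eqref{super} and Jensen's inequality give
\begin{equation}\label{rate}
\lambda(t-s)\,y(t)^{\gamma/2}\le y(s),\qquad s<t.
\end{equation}
Letting $s\to-\infty$ proves uniqueness. By Lemma \ref{HD} and Proposition \ref{bound}, $E|X_G(t,s,0)|^2$ is bounded uniformly in $G,s,t$. Thus \eqref{rate} shows that for each $k$ the sequence $X_G(-k,-n,0)$, $n\ge k$, converges in $L^2$ uniformly in $G$. By Theorem \ref{cont}, $X_G(\cdot,-n,0)$ converges in $\|\cdot\|_{2,[-k,k]}$, uniformly in $G$, and the limit is an $L^2$-bounded solution depending continuously on $G$. The last identity follows from \eqref{shift} and uniqueness.
\end{proof}

By uniqueness, under (HS) the solution in Corollary \ref{cor} with $p=2$ is the one studied in \cite{CL1}. So the recurrence theorems of that paper hold without (H5) and (HL), and their version for $\gamma>2$ extends to multiplicative noise. Moreover, $\L(\widehat X_F(t_n+\cdot))$ converges whenever $F^{t_n}$ does. This is the strong comparability used in \cite{CL2}, here obtained without a tightness assumption.

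\subsection{Positive monotonicity constants}

The next result shows that (H2$_0$) cannot be relaxed to \eqref{monc} with a small $c>0$, either in Theorem \ref{main} or in Corollary \ref{cor}. It is a coercive modification of Johnson's example.

\begin{prop}\label{sharp}
Let $c>0$, $V=H=\R$ and $B=0$. There is an almost periodic $A$ satisfying {\rm(H1)}, \eqref{monc}, {\rm(H3)} with $c_1=0$, and {\rm(H4)}, such that \eqref{maineq} has a bounded solution on $\R$ but no solution $Y$ for which $t\mapsto\L(Y(t))$ is almost periodic.
\end{prop}

\begin{proof}
By \cite{Joh}, there are real almost periodic functions $a,f$ such that
\begin{equation}\label{john}
x'=a(t)x+f(t)
\end{equation}
has a bounded solution $x_0$ on $\R$ and no almost periodic solution. The mean value of $a$ is zero, since otherwise variation of constants would give an almost periodic solution. After a linear change of time we may assume $2\sup|a|\le c$. Take $R>\sup|x_0|$, let $\pi$ be the projection of $\R$ onto $[-R,R]$, and put
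\[
A(t,x):=a(t)x+f(t)-k(x-\pi(x)),\qquad k:=1+\sup|a|.
\]
Then \eqref{monc} holds and $2A(t,x)x\le-x^2+C$. So the stated conditions hold with $\alpha_1=\alpha_2=2$, and $x_0$ is still a solution.

Suppose that $Y$ is a solution with almost periodic laws, which are then tight. The difference $z:=Y-x_0$ solves $z'=(a-b)z$, where $b:=k(Y-\pi(Y))/(Y-x_0)$ if $|Y|>R$ and $b:=0$ otherwise. We have $b\ge\chi(Y)$ for the bounded continuous function $\chi(y):=k(|y|-R)_+/(|y|+R)$. On $\{z(0)=0\}$ we have $\chi(Y)\equiv0$. On the complement,
\[
0\le\frac1T\int_{-T}^0\chi(Y(t))\d t\le\frac1T\int_{-T}^0a(t)\d t+\frac1T\log\frac{|z(-T)|}{|z(0)|}.
\]
By tightness, the time average of $\chi(Y)$ tends to zero in probability as $T\to\infty$, hence also in mean. Thus the nonnegative almost periodic function $E\chi(Y(t))$ has mean value zero, and so vanishes identically. It follows that $|Y|\le R$ almost surely. Then $EY(t)=E\pi(Y(t))$ is an almost periodic solution of \eqref{john}, a contradiction.
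\end{proof}

\section{Stability of the recurrent solution}

In this section we add a strictness condition which involves no rate.
\begin{enumerate}
\item[(H2$_+$)] There is a Borel set $J\subset\R$ of positive Lebesgue measure such that $D_F(t,u,v)>0$ for all $t\in J$ and $u\ne v$.
\end{enumerate}
The argument is in the spirit of LaSalle's invariance principle. Fix $a\in\R$ and $\ell>1$ such that $J\cap[a+1,a+\ell]$ has positive measure. Let $\psi(z):=z/(1+z)$, and for two solutions $X,Y$ of \eqref{maineq} put
\[
m(t):=E\psi\big(|X(t)-Y(t)|^2\big)\in[0,1].
\]
By \eqref{super} and Jensen's inequality, $m$ is nonincreasing. We write $K_\eta$ for the open $\eta$-neighbourhood of a set $K\subset H$.

\begin{lemma}\label{gain}
Let $F\in\mathfrak F$ satisfy {\rm(H2$_+$)}, let $K\subset H$ be compact and let $\eps>0$. There are $\eta>0$ and a neighbourhood $\U$ of $F$ with the following property. If $F^\tau\in\U$ and $r\in[\tau+a,\tau+a+1]$, then any two solutions on $[r,\infty)$ satisfy
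\begin{equation}\label{key}
m(r)\le\eps+P(X(r)\notin K_\eta)+P(Y(r)\notin K_\eta)+\frac{m(r)-m(r+\ell)}\eta .
\end{equation}
\end{lemma}

\begin{proof}
For $G\in\mathfrak F$ and $x,y\in H$ put $Z(t):=|X_G(t,0,x)-X_G(t,0,y)|^2$ and
\[
\Gamma(G,x,y):=\psi(Z(0))-E\psi(Z(\ell))\ge0 .
\]
The function $\Gamma$ is continuous by Theorem \ref{cont}. We claim that it is positive if $G=F^s$ with $s\in[a,a+1]$ and $x\ne y$. If $EZ(\ell)=Z(0)$, the integral in \eqref{super} over $[0,\ell]$ vanishes. Since $[s,s+\ell]\supset[a+1,a+\ell]$, (H2$_+$) then gives $Z(t)=0$ almost surely for some $t\le\ell$. Hence $Z(\ell)=0$, which is absurd. So $EZ(\ell)<Z(0)$, and Jensen's inequality proves the claim.

The set of $(s,x,y)\in[a,a+1]\times K\times K$ with $|x-y|^2\ge\eps$ is compact. By continuity there are $\eta>0$ and $\U$ such that
\begin{equation}\label{lower}
\Gamma(G^s,x,y)\ge\eta\quad\text{if }G\in\U,\ s\in[a,a+1],\ x,y\in K_\eta,\ |x-y|^2\ge\eps .
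\end{equation}
Next, we have
\begin{equation}\label{markov}
m(r)-m(r+\ell)=E\,\Gamma(F^r,X(r),Y(r)).
\end{equation}
If $X(r)$ and $Y(r)$ take countably many values, this follows from the last assertion of Lemma \ref{contr}, from \eqref{shift}, and from the independence of $\F_r$ and the later increments of $W$. The general case follows by approximating $X(r)$ and $Y(r)$ uniformly and using \eqref{nonexp}. By \eqref{lower} and \eqref{markov}, the event that $X(r),Y(r)\in K_\eta$ and $|X(r)-Y(r)|^2\ge\eps$ has probability at most $(m(r)-m(r+\ell))/\eta$. This gives \eqref{key}.
\end{proof}

\begin{theorem}\label{stab}
In the setting of Theorem \ref{main}, suppose that {\rm(a)} and {\rm(H2$_+$)} hold, and let $X:=\widehat X_F$.
\begin{enumerate}
\item Every solution $Y$ on $\R$ for which $\{\L(Y(t)):t\le0\}$ is tight equals $X$. In particular, if $F$ is periodic, almost periodic or almost automorphic, then $X$ is the only solution with that property in distribution.
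\item Suppose that $V\subset H$ is compact. Then $X$ is the only solution on $\R$ which is bounded in probability, and every solution $Y$ on a half-line $[s,\infty)$ satisfies
\[
\lim_{t\to\infty}|Y(t)-X(t)|=0\quad\text{almost surely}.
\]
If $Y(s)\in L^p(\F_s)$, and either $p<2$ or {\rm(HD)} holds with $\alpha=2$, then $E|Y(t)-X(t)|^p$ decreases to $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $m$ is bounded and monotone, $m(r)-m(r+\ell)\to0$ as $r\to\infty$, and also as $r\to-\infty$ if $Y$ is defined on $\R$. Fix $\eps>0$.

(1) Choose a compact set $K$ with $P(X(a)\notin K)<\eps$ and $P(Y(t)\notin K)<\eps$ for $t\le0$. Take $\eta$ and $\U$ from Lemma \ref{gain}. The law of $X(\tau+a)$ is that of $\widehat X_{F^\tau}(a)$, and $K_\eta$ is open. After shrinking $\U$, we therefore have $P(X(\tau+a)\notin K_\eta)<\eps$ whenever $F^\tau\in\U$. By Poisson stability we may let $\tau\to-\infty$ through such values. Then \eqref{key} with $r=\tau+a$ gives $\sup m\le3\eps$. Hence $Y=X$. The last statement follows from Prokhorov's theorem, because the laws of a solution with one of the three properties form a relatively compact set.

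(2) A solution on $[s,\infty)$ is bounded in probability, by Lemma \ref{contr} and the boundedness of $X$. So in both situations there is $R$ such that the events $O_t:=\{|X(t)|\le R,\ |Y(t)|\le R\}$ have probability at least $1-\eps$ for all $t$ in the domain of $Y$. Applying \eqref{energy} to the initial values $1_{O_t}X(t)$ and $1_{O_t}Y(t)$, we find $r\in[t,t+1]$ with
\[
E\big[1_{O_t}\big(N(X(r))+N(Y(r))\big)\big]\le C':=2C_1(1+R^2).
\]
The closure $K$ of $\{N\le C'/\eps\}$ in $H$ is compact and independent of $t$. Each of $X(r)$ and $Y(r)$ lies outside $K$ with probability at most $2\eps$. Take $\eta$ and $\U$ from Lemma \ref{gain}, and let $t=\tau+a$ with $F^\tau\in\U$. For a solution on $\R$, letting $\tau\to-\infty$ in \eqref{key} gives $\sup m\le5\eps$, so $Y=X$. For a solution on $[s,\infty)$, letting $\tau\to\infty$ gives $\lim_{t\to\infty}m(t)\le5\eps$. Thus $Z:=|X-Y|^2$ tends to zero in probability, and almost surely by Lemma \ref{contr}.

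If $p<2$, convergence in $L^p$ follows from \eqref{maxi} by dominated convergence. Let $p=2$ and assume (HD) with $\alpha=2$. For fixed $r\ge s$, use \eqref{super} on $\{Z(r)\le\eps\}$, and use \eqref{diss} for $X$ and for $Y$ on the complement. This gives
\[
\limsup_{t\to\infty}EZ(t)\le\eps+\frac{4M}\kappa P(Z(r)>\eps).
\]
Let $r\to\infty$ and then $\eps\to0$. The convergence is monotone by \eqref{nonexp}.
\end{proof}

\begin{remark}\rm
Exponents $p<2$ cannot be avoided in Corollary \ref{cor}. For $1<\alpha<2$, the scalar equation
\[
\d X=\big(1-\tfrac12X-|X|^{\alpha-2}X\big)\d t+X\d W
\]
satisfies the standing conditions, (H2$_+$) and (HD). It has an invariant law on $(0,\infty)$ with density proportional to $x^{-3}\exp\big(-\frac2x+\frac{2}{2-\alpha}x^{\alpha-2}\big)$, whose second moment is infinite. By Theorems \ref{main} and \ref{stab}, the equation therefore has no $L^2$-bounded solution on any half-line $[s,\infty)$.
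\end{remark}

\section{Applications}

Let $\Lambda\subset\R^n$ be bounded and open. In both examples, $g:\R\to\R$ is continuous and nondecreasing, and for some $q>1$ and $c_0,C>0$
\begin{equation}\label{g}
g(r)r\ge c_0|r|^q-C,\qquad|g(r)|\le C(1+|r|^{q-1}).
\end{equation}
The function $g$ may be constant on intervals. The time-dependent data are assumed bounded and continuous, and to have jointly one of the properties in Definition \ref{rec}, which we call (P). The coefficients $F$ depend on the data in a Lipschitz way, uniformly on bounded subsets of $V$, so $F$ has (P) too.

\subsection{Stochastic reaction diffusion equations}

Consider, with Dirichlet boundary conditions,
\begin{equation}\label{rd}
\d u=\big(\Delta u-g(u)+\phi(t)u+f(t)\big)\d t+\sum_{j=1}^kb_j(t)\cdot\nabla u\,\d W_j+B_0(t)\d W_0 .
\end{equation}
Here $W_1,\dots,W_k$ are real Wiener processes, $W_0$ is a cylindrical one on a separable Hilbert space $U_0$, and they are independent. The data $\phi,f,b_j,B_0$ take values in $\R$, $H^{-1}(\Lambda)$, $L^\infty(\Lambda;\R^n)$ and $L_2(U_0,L^2(\Lambda))$ respectively. Let $\lambda_*$ be the first Dirichlet eigenvalue of $-\Delta$.

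\begin{theorem}
Let $q>2$. Suppose that, for some $\nu\in[0,1)$, we have $\sum_j(b_j(t,x)\cdot y)^2\le2\nu|y|^2$ for all $y\in\R^n$, and $\phi\le(1-\nu)\lambda_*$.
\begin{enumerate}
\item Equation \eqref{rd} has an $L^2$-bounded solution on $\R$ with property {\rm(P)}, in the $\theta$-sense and in distribution.
\item If $g$ is strictly increasing, or $\phi(t_0)<(1-\nu)\lambda_*$ for some $t_0$, then this is the only $L^2$-bounded solution on $\R$. It attracts every solution almost surely, and in square mean if the initial value is square integrable.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $H=L^2(\Lambda)$, $V_1=H_0^1(\Lambda)$, $V_2=L^q(\Lambda)$, $\alpha_1=2$, $\alpha_2=q$, $A_1(t,u)=\Delta u+\phi(t)u+f(t)$ and $A_2(u)=-g(u)$. By \eqref{g}, $F$ is jointly continuous and satisfies (H4). The inequalities of Poincar\'e and Young give
\begin{align*}
D_F(t,u,v)&\ge2\big((1-\nu)\lambda_*-\phi(t)\big)|u-v|^2+2\int_\Lambda(g(u)-g(v))(u-v)\d x,\\
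L_F(t,u)&\le2\lambda_*|u|^2-(1-\nu)\|\nabla u\|_{L^2}^2-2c_0\|u\|_{L^q}^q+C .
\end{align*}
So (H2$_0$) and (H3) hold, and (HD) holds with $\alpha=2$ since $q>2$. Corollary \ref{cor} gives (1). Under the assumption in (2), (H2$_+$) holds. Since $V\subset H$ is compact, Theorem \ref{stab} applies.
\end{proof}

The almost periodic result for this equation in \cite{CL1} requires a pure power $g$, $\sup|\phi|<\lambda_*$, and $B_0$ bounded in $L_2(U_0,H_0^1(\Lambda))$. Gradient noise is excluded in \cite{CL1,CL2} by the Lipschitz condition.

\subsection{Stochastic porous media, fast diffusion and Stefan equations}

Consider, in $H=H^{-1}(\Lambda)$,
\begin{equation}\label{pm}
\d u=\big(k(t)\Delta g(u)+\phi(t)u+f(t)\big)\d t+B_0(t)\d W,
\end{equation}
with data $k,\phi,f,B_0$ taking values in $\R$, $\R$, $H$ and $L_2(U,H)$. The choice $g(r)=|r|^{q-2}r$ gives the porous media equation for $q>2$ and the fast diffusion equation for $q<2$. The choice $g(r)=\min\{r,0\}+\max\{r-1,0\}$, with $q=2$, gives the two-phase Stefan problem.

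\begin{theorem}
Let $q>1$, $q\ge2n/(n+2)$, $\inf k>0$ and $\phi\le0$, with $\phi=0$ if $q<2$. Let $p=2$ if $q\ge2$, and let $p\in(1,q)$ otherwise.
\begin{enumerate}
\item Equation \eqref{pm} has an $L^p$-bounded solution on $\R$ with property {\rm(P)}, in the $\theta$-sense and in distribution.
\item If $g$ is strictly increasing or $\phi\not\equiv0$, then every solution on $\R$ with tight laws equals this one. If moreover $q>2n/(n+2)$, it attracts every solution almost surely, and in $p$-th mean if the initial value has a finite $p$-th moment.
\end{enumerate}
\end{theorem}

\begin{proof}
By Sobolev's theorem, $V_1=V_2=L^q(\Lambda)$ is embedded in $H$, compactly if $q>2n/(n+2)$. Take $\alpha_1=\alpha_2=q$, $A_2=0$ and
\[
\langle A_1(t,u),v\rangle=-k(t)\int_\Lambda g(u)v\,\d x+\langle\phi(t)u+f(t),v\rangle_H .
\]
Conditions (H1) and (H4) follow from \eqref{g}, using that $\phi=0$ when $q<2$. Furthermore,
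\begin{align*}
D_F(t,u,v)&=2k(t)\int_\Lambda(g(u)-g(v))(u-v)\d x-2\phi(t)|u-v|^2\ge0,\\
L_F(t,u)&\le-c_0(\inf k)\|u\|_{L^q}^q+C .
\end{align*}
Thus (H2$_0$) holds, (H3) holds with $c_1=0$, and (H2$_+$) holds under the assumption in (2). The assertions follow from Corollary \ref{cor} and Theorem \ref{stab}.
\end{proof}

The corresponding almost periodic result in \cite{CL1} assumes $g(r)=|r|^{q-2}r$ with $q>2$, $\sup\phi<0$, and $B_0$ bounded in $L_2(U,L^2(\Lambda))$. Here space-time white noise is allowed when $n=1$. For the Stefan problem with $\phi=0$, $D_F(t,u,v)$ vanishes whenever $u$ and $v$ take values in $[0,1]$, so no form of strict monotonicity holds. For $n\ge3$ and $q=2n/(n+2)$, the embedding $V\subset H$ is not compact. Statement (1) covers both cases.

\end{document}
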